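\documentclass[aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle#1|#2\rangle}

\begin{document}

\title{Tight bounds on nonlocal correlations of non-Hermitian observables and their violation by signaling topological zero modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Bell--CHSH scenario, the Tsirelson bound is known to survive when the observables are not Hermitian and Alice's operators do not commute with Bob's. This suggests that the Hilbert space structure alone limits such correlations. We show that the conclusion is special to two settings per party, and we find tight bounds beyond that case. For settings labeled by the unit vectors of $\C^N$, commuting observables of norm at most one obey a bound that tends to $\pi/4$, whereas non-commuting ones reach $1$. The bound holds for all states in all dimensions and is attained by classical phases. It follows that the maximal advantage of signaling on positive semidefinite Bell expressions is exactly $4/\pi$. We also derive tight bounds with finitely many settings, and we show that a previously proposed two-setting test of signaling fails.

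As an application, we show that six parafermionic zero modes reach the value $27$ on a nine-setting expression whose non-signaling maximum is $25$.
\end{abstract}
\maketitle

\section{Introduction}

A Bell experiment \cite{Bell,CHSH} probes a theory through the correlators $c_{ij}$ between Alice's observables $A_i$ and Bob's observables $B_j$. For commuting Hermitian observables with outcomes $\pm1$, quantum mechanics gives
\begin{equation}
|c_{00}+c_{10}+c_{01}-c_{11}|\le2\sqrt2 .\label{chsh}
\end{equation}
More generally, Tsirelson's theorem identifies the attainable $c_{ij}$, for any number of settings, with the scalar products of real unit vectors \cite{Ts80,Ts87}. With two settings per party this set is described by the Tsirelson--Landau--Masanes (TLM) inequality \cite{Ts87,Landau,Masanes}.

Carmi, Herasymenko, Cohen and Snizhko \cite{CHCS} dropped both Hermiticity and Alice--Bob commutativity. They proved that the resulting complex Pearson correlators still obey Eq.~(\ref{chsh}) and the generalized TLM inequality
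\begin{equation}
|c_{00}\bar c_{10}-c_{01}\bar c_{11}|\le\sum_{j=0,1}\sqrt{(1-|c_{0j}|^2)(1-|c_{1j}|^2)} .\label{tlm}
\end{equation}
Their proof uses only the positivity of a Gram matrix, so these bounds cannot detect signaling. They left open the problem of finding a bound that does. Guided by numerical results for parafermions, they proposed the candidate
\begin{equation}
|\eta|^2+\tfrac18|c_{00}+c_{10}+c_{01}-c_{11}|^2\le1,\label{cand}
\end{equation}
where $\eta$ is the correlator of $A_0$ with $A_1$.

Some related facts are known in functional analysis. Dykema and Juschenko \cite{DJ} found complex Gram matrices that are not tracial second moments of unitaries. Tsirelson's theorem likewise fails for complex coefficients, an observation of Ricard reported in Ref.~\cite{Pisier}. In the other direction, the gap between Gram matrices and commuting observables is at most the complex Grothendieck constant $K_G^{\C}$ \cite{Haagerup}, now known to lie between $1.4$ and $1.4049$ \cite{HJM}. Lower bounds on $K_G^{\C}$ compare vectors with classical phases, so they do not limit entangled observables. Indeed, for real coefficients entanglement closes the gap completely. We are not aware of an earlier sharp constant for the complex gap.

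Here we derive tight bounds for commuting non-Hermitian observables which lie strictly below the Hilbert space bounds. They determine the advantage of signaling exactly for positive semidefinite Bell expressions, in each dimension of the signaling system. The main step is a sharp inequality for the trace norm of Gaussian matrices. We prove it by combining Gaussian integration by parts with Frenkel's integral formula \cite{Frenkel}.

A comment on terminology is needed. As in Ref.~\cite{CHCS}, ``signaling'' means only that Alice's and Bob's operators need not commute. The correlators are then accessible through weak measurements. No superluminal effect is implied for the systems that realize them.

Section~\ref{sec:results} states and proves the bounds. Section~\ref{sec:pf} applies them to parafermions, and Sec.~\ref{sec:disc} discusses the results. The Appendix treats infinite dimensions.

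\section{Analytic results for correlations of commuting and non-commuting non-Hermitian operators}
\label{sec:results}

An \emph{observable} is an operator of norm at most one on a separable Hilbert space. This includes all unitaries, in particular parafermionic observables. We put
\[
c_{ij}=\langle A_iB_j^\dagger\rangle
\]
and call the observables \emph{non-signaling} if $[A_i,B_j]=[A_i,B_j^\dagger]=0$ for all $i,j$. For normal operators the second condition follows from the first.

For unitaries with zero mean, $c_{ij}$ is the Pearson correlator of Ref.~\cite{CHCS}. Multiplying all observables by a shared random sign removes their means and leaves $c_{ij}$ unchanged. Some bound on the observables is necessary, because every positive semidefinite matrix with unit diagonal is the Pearson matrix of classical Gaussian variables. If each operator $X$ satisfies $\|X-\langle X\rangle\|\le b\,\Delta_X$, where $\Delta_X$ is its standard deviation, our non-signaling bounds apply to Pearson correlators after multiplication by $b^2$.

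For a complex matrix $M$, we denote the supremum of $|\sum_{ij}M_{ij}c_{ij}|$ by
\begin{itemize}
\item $L(M)$ over classical random phases,
\item $Q(M)$ over non-signaling observables,
\item $S(M)$ over all observables, and $S_N(M)$ over all observables on $\C^N$.
\end{itemize}
Clearly $L\le Q\le S$. In a pure state $\psi$ we have $c_{ij}=\ip{x_i}{y_j}$ with $x_i=A_i^\dagger\psi$ and $y_j=B_j^\dagger\psi$, and unitaries produce arbitrary unit vectors $x_i,y_j$. Thus $S(M)$ is the best bound that Gram matrix positivity can give.

Our main Bell parameter has settings $u,v$ drawn independently from one distribution on the unit sphere of $\C^N$:
\begin{equation}
\B=N\,\E_{u,v}\,\ip vu\,\langle A(u)B(v)^\dagger\rangle .\label{bell}
\end{equation}
The observables depend measurably on the settings. The proofs of the following theorems are collected in Sec.~\ref{sec:proofs}.

\begin{theorem}\label{th1}
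\textbf{(Tsirelson bound for non-Hermitian non-signaling observables)}. Let the settings be uniformly distributed. For all non-signaling observables and all states,
\begin{equation}
|\B|\le\beta_N=\frac{\pi}{4}\,\frac{N\,\Gamma(N)^2}{\Gamma(N+\frac12)^2}.\label{main}
\end{equation}
Classical phases attain this bound. If signaling is allowed, the maximum of $|\B|$ is $1$, and it is attained on $\C^N$.
\end{theorem}

We have $\beta_2=8/9$, $\beta_3=64/75$, and $\beta_N\to\pi/4$. In the real analog of Eq.~(\ref{bell}), anticommuting observables and a maximally entangled state reach $1$. In the complex case no entangled state, of any dimension, improves on the classical value.

\begin{theorem}\label{th2}
\textbf{(Maximal advantage of signaling)}. With suprema over nonzero positive semidefinite matrices of all finite sizes,
\begin{equation}
\sup_{M\succeq0}\frac{S_N(M)}{Q(M)}=\frac1{\beta_N},\qquad\qquad
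\sup_{M\succeq0}\frac{S(M)}{Q(M)}=\frac4\pi .
\end{equation}
\end{theorem}

The upper bounds follow from the standard rounding argument behind the little Grothendieck inequality \cite{Pisier,SZY}; see Refs.~\cite{BBT,BOV} for the dimension dependence in the real case. The new statement is that they remain sharp when $L$ is replaced by $Q$. For unrestricted $M$, Theorem~\ref{th2} places the maximal advantage between $4/\pi>1.273$ and $K_G^{\C}<1.4049$.

A distribution of unit vectors is a \emph{2-design} if the averages of $\ket u\langle u|$ and $(\ket u\langle u|)^{\otimes2}$ agree with the uniform ones. An example is the uniform distribution on a SIC, that is, on $N^2$ unit vectors with $|\ip{u_a}{u_b}|^2=1/(N+1)$ for $a\ne b$ \cite{Renes}.

\begin{theorem}\label{th3}
\textbf{(Tight bounds with finitely many settings)}. If the settings form a 2-design in $\C^N$, $N\ge2$, then non-signaling observables obey $|\B|\le[1+(N-1)\sqrt{N+1}]^2/N^3$. For a SIC this reads
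\begin{equation}
\Big|\sum_{a,b=1}^{N^2}\ip{u_b}{u_a}\,c_{ab}\Big|\le\big[1+(N-1)\sqrt{N+1}\big]^2 .\label{sic}
\end{equation}
Classical phases attain Eq.~(\ref{sic}), while the maximum with signaling is $N^3$.
\end{theorem}

For $N=3$ the two values are $25$ and $27$. This is the case realized in Sec.~\ref{sec:pf}.

\begin{theorem}\label{th4}
\textbf{(The smallest scenarios)}.

(a) A $2\times2$ array with $|c_{ij}|\le1$ satisfies Eq.~(\ref{tlm}) if and only if it arises from classical zero-mean random phases. Moreover, $L(M)=Q(M)=S(M)$ for every $2\times2$ matrix $M$.

(b) Classical zero-mean random phases make the left side of Eq.~(\ref{cand}) equal to $2$.

(c) With $\omega=e^{2\pi i/3}$, the maximum of $|\sum_{k=0}^2(c_{k0}+\omega^kc_{k1})|$ is $4$ without signaling and $3\sqrt2$ with it.
\end{theorem}

Thus the generalized TLM inequality is sufficient as well as necessary, and no function of the four CHSH correlators can reveal signaling. The candidate (\ref{cand}) is not a general non-signaling bound, although it may hold for the particular operators tested in Ref.~\cite{CHCS}. One additional setting is enough to open a gap. Theorem~\ref{th4} is elementary, and the equality $L=S$ in (a) is due to Tonge \cite{Tonge}.

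\subsection{Proofs of analytic bounds}
\label{sec:proofs}

We work with matrices here and remove this restriction in the Appendix. The trace norm and Hilbert--Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$. For square matrices $k_1,\dots,k_N$ and $w\in\C^N$, write
\[
K(w)=\sum_jw_jk_j,\qquad\Phi(X)=\sum_jk_j^\dagger Xk_j,\qquad\Phi^*(Y)=\sum_jk_jYk_j^\dagger .
\]
We call the $k_j$ \emph{normalized} if
\begin{equation}
|\Tr[\Phi(X)Y]|\le\|X\|_2\|Y\|_2\quad\text{for all }X,Y.\label{norm}
\end{equation}
Throughout, $\rho$ and $\sigma$ are positive definite matrices of unit trace.

\begin{lemma}\label{l1}
\textbf{(Reduction to a trace norm)}. Fix a distribution of settings. Suppose that $\E_u\|\rho^{1/2}K(\bar u)\sigma^{1/2}\|_1\le b$ for all normalized $k_j$ and all $\rho,\sigma$, of any size. Then non-signaling observables obey $|\B|\le Nb^2$.
\end{lemma}

\emph{Proof.} Two commuting finite-dimensional $*$-algebras act on a direct sum of tensor products. By convexity it suffices to treat one summand and a pure state, and padding with zeros makes the two factors equal in dimension. Let $r\succeq0$ be the diagonal matrix of Schmidt coefficients, so that $\|r\|_2=1$. With $\tilde B$ the transpose of $B$ in the Schmidt basis,
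\begin{equation}
\langle A(u)B(v)^\dagger\rangle=\Tr[rA(u)r\tilde B(v)^\dagger].\label{schmidt}
\end{equation}
Put $y_j=\sqrt N\,\E\,u_jA(u)$ and $z_j=\sqrt N\,\E\,v_j\tilde B(v)$. Then $\B=\sum_j\Tr(ry_jrz_j^\dagger)$, which is a positive semidefinite sesquilinear form in $(y,z)$. By the Cauchy--Schwarz inequality it suffices to show that
\[
\Lambda=\sup_{\|X\|_2=\|Y\|_2=1}\Big|\sum_j\Tr(y_j^\dagger Xy_jY)\Big|\le Nb^2,
\]
since the same argument applies to $z$.

Assume $\Lambda>0$. The matrices $k_j=y_j/\sqrt\Lambda$ are normalized. Inserting the definition of $y_j^\dagger$ gives
\[
\Big|\sum_j\Tr(y_j^\dagger Xy_jY)\Big|=\sqrt{N\Lambda}\,\big|\E\Tr[A(u)^\dagger XK(\bar u)Y]\big|\le\sqrt{N\Lambda}\;\E\|XK(\bar u)Y\|_1 .
\]
By continuity we may take $X,Y$ invertible. Their polar decompositions show that the last average is at most $b$, with $\rho=X^\dagger X$ and $\sigma=YY^\dagger$. Hence $\Lambda\le\sqrt{N\Lambda}\,b$. $\square$

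Given a matrix $K$, define
\begin{equation}
D=\frac12\begin{pmatrix}\rho&0\\0&\sigma\end{pmatrix},\qquad
\hat K=\begin{pmatrix}0&K\\K^\dagger&0\end{pmatrix},\qquad H=D^{1/2}\hat KD^{1/2}.\label{dil}
\end{equation}
Then $\Tr D=1$, $\Tr H=0$ and $\|H\|_1=\|\rho^{1/2}K\sigma^{1/2}\|_1$. The matrix $\Sigma=1\oplus(-1)$ commutes with $D$ and anticommutes with $H$.

The next lemma is a form of Frenkel's formula \cite{Frenkel}. Its measure is the one underlying the $f$-divergences of Hirche and Tomamichel \cite{HT}. We include a proof that also works in infinite dimensions.

\begin{lemma}\label{l2}
\textbf{(A classical distribution for $H$ and $D$)}. There is an even probability measure $\mu$ on $[-\|K\|,\|K\|]$ with $\int|\xi|\,d\mu=\|H\|_1$ and the following property. Let $s>0$, and let $\zeta$ be non-real or satisfy $|\zeta|\|K\|<s$. Then $G=(sD+\lambda+\zeta H)^{-1}$ obeys
\begin{equation}
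\int_0^\infty\Tr[(DG)^2]\,d\lambda=\int\frac{d\mu(\xi)}{s+\zeta\xi},\qquad
\int_0^\infty\Tr[(HG)^2]\,d\lambda=\int\frac{\xi^2\,d\mu(\xi)}{s+\zeta\xi}.\label{frenkel}
\end{equation}
\end{lemma}

\emph{Proof.} The function $x\mapsto\|H+xD\|_1$ is convex, and conjugation by $\Sigma$ shows that it is even. It equals $|x|$ for $|x|\ge\|K\|$, because $H+xD$ is then semidefinite. Half of its distributional second derivative is therefore an even probability measure $\mu$ on $[-\|K\|,\|K\|]$, and
\[
\|H+xD\|_1=\int|\xi+x|\,d\mu(\xi)\qquad\text{for all real }x .
\]

For $\operatorname{Im}z\ge0$, using the branch $0\le\arg\le\pi$, put
\[
f(z)=\Tr[(H+zD)\log(H+zD)],\qquad f_0(z)=\int(\xi+z)\log(\xi+z)\,d\mu(\xi).
\]
Both functions are holomorphic in the open half-plane, continuous up to the real axis, and $O(|z|\log|z|)$ at infinity. At real $x$ both have imaginary part $\frac\pi2(x-\|H+xD\|_1)$. By Schwarz reflection and Liouville's theorem, $f-f_0$ is affine.

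For $\zeta>0$ and $s>\zeta\|K\|$, it follows that
\[
\Tr[(sD+\zeta H)\log(sD+\zeta H)]-\int(s+\zeta\xi)\log(s+\zeta\xi)\,d\mu=\zeta\,(f-f_0)(s/\zeta)
\]
is linear in $(s,\zeta)$. The second derivative of $\Tr(Z\log Z)$ at $Z\succ0$ in the direction $W$ is $\int_0^\infty\Tr[(W(Z+\lambda)^{-1})^2]\,d\lambda$. Differentiating twice in $s$, or twice in $\zeta$, gives Eq.~(\ref{frenkel}) for these $\zeta$.

Finally, let $P=sD+\lambda$ and $V=P^{-1/2}HP^{-1/2}$. Then $V$ is Hermitian, $\|V\|\le\|K\|/s$, and $G=P^{-1/2}(1+\zeta V)^{-1}P^{-1/2}$. Both sides of each identity are thus holomorphic in $\zeta$ on the stated connected domain, so they agree there. $\square$

\begin{lemma}\label{l3}
\textbf{(Resolvent inequality)}. For $P\succ0$, Hermitian $D,H$, and $G_\theta=(P+i\theta H)^{-1}$,
\begin{equation}
\Tr(DG_1DG_{-1})\le\frac12\int_{-1}^1\Tr[(DG_\theta)^2]\,d\theta .
\end{equation}
\end{lemma}

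\emph{Proof.} Let $v_a$ be the eigenvalues of $P^{-1/2}HP^{-1/2}$, and let $W_{ab}$ be the entries of $P^{-1/2}DP^{-1/2}$ in the corresponding eigenbasis. Then
\[
\Tr(DG_\theta DG_{\theta'})=\sum_{a,b}\frac{|W_{ab}|^2}{(1+i\theta v_b)(1+i\theta'v_a)},
\]
with weights symmetric in $a,b$. Write $v_a=\tan\phi_a$ with $|\phi_a|<\pi/2$, and set $\delta=\phi_a-\phi_b$. We have
\begin{align*}
\operatorname{Re}\frac1{(1+iv_b)(1-iv_a)}&=\cos\phi_a\cos\phi_b\,\cos\delta,\\
\frac12\int_{-1}^1\frac{d\theta}{(1+i\theta v_b)(1+i\theta v_a)}&=\frac{\phi_a-\phi_b}{v_a-v_b}=\cos\phi_a\cos\phi_b\,\frac{\delta}{\sin\delta},
\end{align*}
where $\delta=0$ is understood as a limit. The claim follows from $\cos\delta\le1\le\delta/\sin\delta$ for $|\delta|<\pi$. $\square$

\begin{lemma}\label{l4}
\textbf{(Sharp Gaussian inequality)}. Let $g_1,\dots,g_N$ be independent complex Gaussians with density $\pi^{-1}e^{-|g_j|^2}$. For normalized $k_j$,
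\begin{equation}
\E\,\|\rho^{1/2}K(g)\,\sigma^{1/2}\|_1\le\frac{\sqrt\pi}2=\E|g_1| .
\end{equation}
\end{lemma}

The special case in which $K(g)$ has independent identically distributed entries and $\rho,\sigma$ are maximally mixed is known. It follows from Hutn\'ik's monotonicity theorem for the average singular value; see Refs.~\cite{AP,BD}.

\emph{Proof.} Form $D$ and $H$ from $K=K(g)$ as in Eq.~(\ref{dil}). Then
\[
H=\sum_j(g_jh_j+\bar g_jh_j^\dagger),\qquad h_j=D^{1/2}\begin{pmatrix}0&k_j\\0&0\end{pmatrix}D^{1/2}.
\]
Fix $s>0$ and $\lambda\ge0$, and let $G_\theta=(sD+\lambda+i\theta H)^{-1}$ and $G=G_1$.

\emph{Step 1: integration by parts.} We use $\E\,g_jF=\E\,\partial_{\bar g_j}F$ and $\partial_{\bar g_j}G=-iGh_j^\dagger G$, together with their counterparts for $\bar g_j$. This gives
\[
\E\Tr(iHG)=2\,\E\sum_j\Tr(h_j^\dagger Gh_jG)=2\,\E\Tr[\Phi(X_1)X_2],
\]
where $X_1,X_2$ are the diagonal blocks of $\hat G=D^{1/2}GD^{1/2}$. Since $\Sigma\hat G\Sigma=\hat G^\dagger$, the matrix $X=X_1\oplus X_2$ equals $(\hat G+\hat G^\dagger)/2$, and $\Tr\hat G^2=\Tr\hat G^{\dagger2}$. By Eq.~(\ref{norm}),
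\[
2\Tr[\Phi(X_1)X_2]\le\Tr X^2=\tfrac12\Tr[(DG)^2]+\tfrac12\Tr(DG_1DG_{-1}).
\]
Next, $\Tr(HG_0)=0$ by the block structure, and $\frac{d}{d\theta}\Tr(iHG_\theta)=\Tr[(HG_\theta)^2]$. Lemma~\ref{l3} now yields
\begin{equation}
\E\int_0^1\Tr[(HG_\theta)^2]\,d\theta\le\frac12\,\E\Tr[(DG_1)^2]+\frac14\,\E\int_{-1}^1\Tr[(DG_\theta)^2]\,d\theta .\label{stein}
\end{equation}

\emph{Step 2: passing to scalars.} Integrate Eq.~(\ref{stein}) over $\lambda\in(0,\infty)$. The integrals may be interchanged, because $\|G_\theta\|\le(\lambda+s/\|D^{-1}\|)^{-1}$ and $\E\|H\|^2<\infty$. Apply Lemma~\ref{l2} with $\zeta=i\theta$, and let $\bar\mu=\E\mu$. As $\bar\mu$ is even, we obtain
\[
\int\xi\arctan\frac\xi s\,d\bar\mu\le\frac12\int\Big[\frac s{s^2+\xi^2}+\frac1\xi\arctan\frac\xi s\Big]d\bar\mu .
\]
Equivalently, for every $s>0$,
\begin{equation}
\int d\bar\mu(\xi)\int_s^\infty\chi(t,\xi)\,dt\le0,\qquad
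\chi(t,\xi)=\frac{\xi^2}{t^2+\xi^2}-\frac{t^2}{(t^2+\xi^2)^2}.\label{family}
\end{equation}

\emph{Step 3: combining the inequalities.} Define
\[
p(t)=\int_0^1e^{-t^2(1-y^2)}\,dy,\qquad w(t)=\frac2\pi\,[1-p(t)] .
\]
The function $w$ is increasing and bounded, and it is $O(t^2)$ at the origin. From $tp(t)=e^{-t^2}\int_0^te^{y^2}dy$ we get $(tw)'=\frac4\pi t^2p$. An integration by parts therefore gives
\[
\int_0^\infty\frac{w\,t^2\,dt}{(t^2+\xi^2)^2}=\int_0^\infty\frac{(tw)'\,dt}{2(t^2+\xi^2)}=\frac2\pi\int_0^\infty\frac{t^2p\,dt}{t^2+\xi^2}.
\]
Also $\int_0^\infty p\,dt=\frac{\sqrt\pi}2\int_0^1(1-y^2)^{-1/2}dy=\pi^{3/2}/4$. Hence
\[
\int_0^\infty w(t)\chi(t,\xi)\,dt=\frac2\pi\int_0^\infty\Big[\frac{\xi^2}{t^2+\xi^2}-p(t)\Big]dt=|\xi|-\frac{\sqrt\pi}2 .
\]
Multiply Eq.~(\ref{family}) by $w'(s)\ge0$ and integrate over $s$. Fubini's theorem applies, since the two terms of $\chi$, integrated against $w$, are bounded by $|\xi|$ and by $\int_0^\infty w\,t^{-2}dt<\infty$. The result is $\E\|H\|_1=\int|\xi|\,d\bar\mu\le\sqrt\pi/2$. $\square$

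\medskip
\textbf{Theorem \ref{th1}}. \emph{Proof}. A Gaussian vector is a uniform unit vector times an independent length, whose mean is $\ell_N=\Gamma(N+\frac12)/\Gamma(N)$. By Lemma~\ref{l4}, the hypothesis of Lemma~\ref{l1} holds with
\[
b=\frac{\sqrt\pi}{2\ell_N}=\E|u_1| .
\]
Thus $|\B|\le N(\E|u_1|)^2=\beta_N$. The phases $A(u)=B(u)=\bar u_1/|u_1|$ give equality.

For arbitrary observables, write the correlator as $\ip{x_u}{y_v}$ with $\|x_u\|,\|y_v\|\le1$. Then $\B=N\sum_j\ip{\E\,\bar u_jx_u}{\E\,\bar v_jy_v}$. The functions $\sqrt N u_j$ are orthonormal, so the Cauchy--Schwarz and Bessel inequalities give $|\B|\le1$. Equality holds for $x_u=y_u=u$. $\square$

\medskip
\textbf{Theorem \ref{th2}}. \emph{Proof}. Let $M\succeq0$. By the Cauchy--Schwarz inequality and convexity, $S_N(M)=\sum M_{ij}\ip{x_i}{x_j}$ for some unit vectors $x_i\in\C^N$. Let $u$ be uniform, and let $a_i$ be the phase of $\ip{x_i}u$. By unitary invariance,
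\[
a_i=N(\E|u_1|)\ip{x_i}u+b_i,
\]
where $b_i$ is orthogonal to all linear functions of $u$. Therefore $\E\,a_i\bar a_j=\beta_N\ip{x_i}{x_j}+\E\,b_i\bar b_j$. Since $\sum M_{ij}b_i\bar b_j\ge0$, we get $Q(M)\ge L(M)\ge\beta_NS_N(M)$.

Conversely, divide the sphere into finitely many cells $\Omega_i$ of diameter at most $\varepsilon$. Put $t_i=\E[u\,1_{\Omega_i}(u)]$ and $M_{ij}=N\ip{t_j}{t_i}$, so that $M\succeq0$. Theorem~\ref{th1}, applied to observables that are constant on cells, gives $Q(M)\le\beta_N$. Choosing $x_i=y_i\in\Omega_i$ gives $S_N(M)\ge1-2N\varepsilon$. Letting $\varepsilon\to0$ proves the first equality.

The second follows because $S=\sup_NS_N$, while $\beta_N=\pi N/(4\ell_N^2)$ is at least $\pi/4$ and tends to it. $\square$

\medskip
\textbf{Theorem \ref{th3}}. \emph{Proof}. Let the $k_j$ be normalized and let $K=K(\bar u)$.

We first check that $\|K\|\le1$. The map $\Phi$ is unchanged by unitary recombinations of the $k_j$, so $K^\dagger XK\preceq\Phi(X)$ for $X\succeq0$. Write $K=U|K|$, and let $e\ne0$ be the spectral projection of $|K|$ on $[t,\infty)$ for some $t>0$. Equation~(\ref{norm}) with $X=UeU^\dagger$ and $Y=e$ gives $t^2\Tr e\le\Tr e$, as required. Hence the measure $\mu$ of Lemma~\ref{l2} lives on $[-1,1]$.

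Put $R=\rho(\rho+\lambda)^{-1}$ and $T=\sigma(\sigma+\lambda)^{-1}$. Expand the second identity in Eq.~(\ref{frenkel}) at $s=1$ to order $\zeta^2$, and rescale $\lambda$ by two. This gives
\[
\int\xi^2d\mu=\int_0^\infty\Tr(K^\dagger RKT)\,d\lambda,\qquad
\int\xi^4d\mu=3\int_0^\infty\Tr[(K^\dagger RKT)^2]\,d\lambda .
\]
Let $m_2,m_4$ be the averages of these moments over $u$. The design property means that $\E\,u_a\bar u_b=\delta_{ab}/N$ and $\E\,u_a\bar u_bu_c\bar u_d=(\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb})/[N(N+1)]$. Therefore
\begin{align*}
Nm_2&=\int_0^\infty\Tr[\Phi(R)T]\,d\lambda=:\gamma,\\
N(N+1)m_4&=3\int_0^\infty\Big(\Tr[(\Phi(R)T)^2]+\Tr[(R\,\Phi^*(T))^2]\Big)d\lambda .
\end{align*}
Note that $\int_0^\infty\Tr R^n\,d\lambda=\int_0^\infty\Tr T^n\,d\lambda=1/(n-1)$ for $n\ge2$. In particular, Eq.~(\ref{norm}) and the Cauchy--Schwarz inequality give $\gamma\le1$.

Expanding $\|T^{1/2}\Phi(R)T^{1/2}-T^2\|_2^2\ge0$ gives $\Tr[(\Phi(R)T)^2]\ge2\Tr[\Phi(R)T^3]-\Tr T^4$. The other term is treated in the same way, so
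\begin{equation}
N(N+1)m_4\ge6\int_0^\infty\Tr[\Phi(R)T^3+\Phi(R^3)T]\,d\lambda-2 .\label{m4}
\end{equation}
Let $x=\rho_a/(\rho_a+\lambda)$ and $y=\sigma_b/(\sigma_b+\lambda)$, where $\rho_a,\sigma_b$ are eigenvalues of $\rho,\sigma$. Direct differentiation gives
\[
\frac d{d\lambda}\Big[\lambda xy\Big(1+\frac{x+y}2\Big)\Big]=xy\,(x^2+xy+y^2-1).
\]
The bracket vanishes at $\lambda=0$ and at infinity, and $x^2+xy+y^2\le\frac32(x^2+y^2)$. Hence
\[
\int_0^\infty(xy^3+x^3y)\,d\lambda\ge\frac23\int_0^\infty xy\,d\lambda .
\]
Summing with the weights $\sum_j|(k_j)_{ab}|^2$, taken in the two eigenbases, turns Eq.~(\ref{m4}) into $N(N+1)m_4\ge4\gamma-2$.

Now set $a=(N+1)^{-1/2}$. For $|\xi|\le1$ we have $(|\xi|-a)^2(1-|\xi|)(|\xi|+1+2a)\ge0$, that is,
\[
2a(1+a)^2|\xi|\le a^2(1+2a)+(1+2a+3a^2)\xi^2-\xi^4 .
\]
Averaging gives
\[
2a(1+a)^2\,\E\|H\|_1\le a^2(1+2a)+\frac{(1+2a-a^2)\gamma+2a^2}{N}.
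\]
The right side increases with $\gamma$. Setting $\gamma=1$ and using $1/N=a^2/(1-a^2)$, we find
\[
\E\|H\|_1\le\frac{a(1+a-a^2)}{(1-a)(1+a)^2}=\frac{1+(N-1)\sqrt{N+1}}{N^2}.
\]
Lemma~\ref{l1} gives the stated bound.

For a SIC, let $A_a=B_a$ be the phase of $\ip{u_a}{u_*}$, where $u_*$ is one of the SIC vectors. The left side of Eq.~(\ref{sic}) is then $\|\sum_aA_au_a\|^2\ge(\sum_a|\ip{u_*}{u_a}|)^2$, which equals the right side. The signaling maximum follows as in Theorem~\ref{th1}. $\square$

\medskip
\textbf{Theorem \ref{th4}}. \emph{Proof}. (a) Necessity of Eq.~(\ref{tlm}) is Theorem 2 of Ref.~\cite{CHCS}. Conversely, Eq.~(\ref{tlm}) says that the two discs
\[
|\eta-c_{0j}\bar c_{1j}|\le\sqrt{(1-|c_{0j}|^2)(1-|c_{1j}|^2)},\qquad j=0,1,
\]
have a common point $\eta$. By the Schur complement criterion, for each $j$ there are unit vectors with $\ip{x_0}{x_1}=\eta$ and $\ip{x_i}{y_j}=c_{ij}$. The same pair $x_0,x_1$ can be used for both values of $j$. So $|\sum M_{ij}c_{ij}|\le S(M)$ for every $M$.

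Optimizing over $y_j$ shows that $S(M)=\max_{|\eta|\le1}[\sqrt{q_0(\eta)}+\sqrt{q_1(\eta)}]$, where $q_j=\|\sum_i\bar M_{ij}x_i\|^2$ is a real affine function of $\eta=\ip{x_0}{x_1}$. Two affine functions on the plane always have a common direction in which neither decreases. The maximum is therefore attained at $|\eta|=1$, where all four vectors can be taken parallel. Thus $S(M)=L(M)$. The classical set is compact, convex and invariant under a global phase, so it contains $c$ by the separation theorem. A shared random sign removes the means.

(b) For a fair random sign $\epsilon$, take $A_0=\epsilon$, $A_1=i\epsilon$, $B_0=e^{i\pi/4}\epsilon$ and $B_1=e^{-i\pi/4}\epsilon$. Then $|\eta|=1$ and the CHSH sum is $2\sqrt2$.

(c) By the Russo--Dye theorem and convexity, we may take $B_0,B_1$ unitary. Put $U=B_1^\dagger B_0$ and $\psi'=B_0^\dagger\psi$. The sum is $\sum_k\langle\psi|A_k(1+\omega^kU)|\psi'\rangle$. Without signaling, $T_k=|1+\omega^kU|$ commutes with $A_k$, so the $k$th term has modulus at most $\langle\psi|T_k|\psi\rangle^{1/2}\langle\psi'|T_k|\psi'\rangle^{1/2}$. The total is at most
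\[
\Big\|\sum_kT_k\Big\|\le\max_{|z|=1}\sum_k|1+\omega^kz|=4,
\]
and classical phases with $z=1$ attain it. With signaling, the maximum is that of $\sum_k\|y_0+\omega^ky_1\|$ over unit vectors. The squares of these norms add up to $6$, so it equals $3\sqrt2$, attained at $y_0\perp y_1$. $\square$

\section{Investigating the bounds in the system of parafermions}
\label{sec:pf}

We now show that Eq.~(\ref{sic}) can be violated in the device considered in Ref.~\cite{CHCS}. Only the assignment of zero modes to the two parties has to change.

\subsection{Parafermion algebra}

The device has three superconducting domains on fractional quantum Hall edges at filling $2/3$ \cite{Mong}. One of the edges carries six unitary zero-mode operators with
\begin{equation}
\alpha_j^3=1,\qquad\alpha_j\alpha_k=\omega\,\alpha_k\alpha_j\quad(j<k),\qquad\omega=e^{2\pi i/3}.\label{pf}
\end{equation}
The bilinears $\alpha_j\alpha_k^\dagger$ cube to one and conserve the total charge.

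The signaling set in the main text of Ref.~\cite{CHCS} obeys $A_iB_j=qB_jA_i$ with a single cube root of unity $q$ for all $i,j$. Such a set can never exceed $Q(M)$. To see this, take ancilla unitaries with $UV=\bar qVU$ and prepare the ancilla in an eigenstate of $UV^\dagger$. The operators $A_i\otimes U$ and $B_j\otimes V$ commute, and their correlators differ from $c_{ij}$ by a common phase. A violation thus needs commutation phases that depend on the settings.

\subsection{Alice's and Bob's observables}

We give the odd zero modes to Alice and the even ones to Bob:
\begin{equation}
A_0=\alpha_1\alpha_3^\dagger,\qquad A_1=\alpha_3\alpha_5^\dagger,\qquad
B_0=\alpha_4\alpha_6^\dagger,\qquad B_1=\alpha_6\alpha_2^\dagger .
\end{equation}
Equation~(\ref{pf}) gives
\begin{equation}
[A_0,B_0]=[A_1,B_1]=0,\qquad X_0Y_1=\omega\,Y_1X_0\quad\text{for }X,Y\in\{A,B\}.
\end{equation}
Hence $B_0A_0^\dagger$ and $B_1A_1^\dagger$ commute with all four operators. Fix a joint eigenspace of these two products and the total charge. On it, $B_j=A_j$ up to a cube root of unity, which Bob removes by relabeling his outcomes.

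Choose $\ket0$ in this eigenspace with $A_0\ket0=\ket0$, and put $\ket k=A_1^k\ket0$, so that $A_0\ket k=\omega^k\ket k$. The nine settings $a=(m,n)\in\mathbb Z_3^2$ and the state are
\begin{equation}
A_{(m,n)}=A_0^mA_1^n,\qquad B_{(m,n)}=B_0^mB_1^n,\qquad\ket\psi=\frac{\ket1-\ket2}{\sqrt2}.
\end{equation}

\subsection{Results for correlations of parafermions}

Direct evaluation gives $|\langle\psi|A_0^mA_1^n|\psi\rangle|=1/2$ for $(m,n)\ne(0,0)$. The vectors $u_a=A_a^\dagger\psi=B_a^\dagger\psi$ therefore form a SIC in $\C^3$, the Hesse SIC, and $c_{ab}=\ip{u_a}{u_b}$. Consequently,
\begin{equation}
\sum_{a,b}\ip{u_b}{u_a}\,c_{ab}=9+\frac{72}4=27>25 .
\end{equation}
This is the largest value that any operators of norm at most one can give. If $\ket\psi\langle\psi|$ is mixed with the maximally mixed state of the qutrit, keeping weight $v$, the value becomes $9+18v$. The violation persists for $v>8/9$. Table~\ref{tab} compares this case with the other bounds.

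Each $A_a$ commutes with each $B_b^\dagger$ up to a cube root of unity. Their anticommutator, which the weak measurements of Ref.~\cite{CHCS} access, is thus a known nonzero multiple of $A_aB_b^\dagger$. The settings $(1,2)$ and $(2,1)$ are products of two bilinears, and measuring them would require an extension of the tunneling scheme described there.

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
\textbf{Bell expression}&\textbf{Non-signaling maximum}&\textbf{Signaling maximum}\\
\hline
CHSH, complex correlators&$2\sqrt2$&$2\sqrt2$\\
Three and two settings&$4$&$3\sqrt2$\\
SIC, $N=2$&$4+2\sqrt3$&$8$\\
SIC, $N=3$ (parafermions)&$25$&$27$\\
Sphere, $N=2$&$8/9$&$1$\\
Sphere, $N\to\infty$&$\pi/4$&$1$\\
\hline
\end{tabular}
\caption{\label{tab}Exact maxima for observables of norm at most one. Each non-signaling value is attained by classical phases.}
\end{table}

\section{Discussion}
\label{sec:disc}

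For complex correlators, commutativity imposes a constraint beyond the Hilbert space structure. This constraint is invisible in the four CHSH correlators, where classical phases already saturate the generalized TLM inequality. It appears as soon as one party has a third setting. For positive semidefinite Bell expressions it costs a factor of up to $4/\pi$, which is the whole gap between Hilbert space vectors and classical phases. Equations~(\ref{main}) and (\ref{sic}) supply the kind of signaling test sought in Ref.~\cite{CHCS}. They assume only a norm bound on the observables, with no restriction on the state, the dimension or the local algebra.

We have not determined the maximal advantage for Bell expressions that are not positive semidefinite. It lies between $4/\pi$ and $K_G^{\C}$. It would be interesting to know whether the expressions behind the recent lower bound $K_G^{\C}>1.4$ \cite{HJM} can also resist entanglement.

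\appendix
\section*{Appendix: Commuting observables in infinite dimensions}

We first note that the trace estimates of Sec.~\ref{sec:proofs} hold in any von Neumann algebra with a faithful normal finite trace $\Tr$.
\begin{itemize}
\item The operators $\rho,\sigma$ are now bounded, positive and invertible. Their square roots are dense among the positive unit vectors of $L^2(\Tr)$, which is all that Lemma~\ref{l1} needs. The vector $r$ may be any positive unit vector of $L^2(\Tr)$.
\item The sums over pairs of eigenvalues in Lemma~\ref{l3} and Theorem~\ref{th3} become integrals against the joint spectral measure of a left and a right multiplication on $L^2(\Tr)$. The weights remain positive, and in Lemma~\ref{l3} they remain symmetric.
\item The continuity and growth of $f$ in Lemma~\ref{l2} follow from
\[
Z\log Z=\frac{i\pi}2Z+\int_0^\infty\Big[\frac Z{1+\lambda}-Z(\lambda-iZ)^{-1}\Big]d\lambda ,\qquad\operatorname{Im}Z\succeq0 .
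\]
The integrand has norm at most $2+\|Z\|/(1+\lambda)$, and also at most $\|Z\|(1+\|Z\|)/\lambda^2$.
\end{itemize}
It remains to show that general non-signaling correlators are pointwise limits of correlators of the form (\ref{schmidt}) in such algebras.

After purification the state is a vector $\psi$. Let $\mathcal M$ be the von Neumann algebra generated by Alice's observables, so that Bob's lie in the commutant $\mathcal M'$. Let $e\in\mathcal M$ and $e'\in\mathcal M'$ project onto the closures of $\mathcal M'\psi$ and $\mathcal M\psi$. Compressing everything by $ee'$ preserves the correlators, the norm bounds and commutativity. We may therefore assume that $\psi$ is cyclic and separating for $\mathcal M$. By Tomita's theorem, $B(v)^\dagger=J\tilde B(v)J$, where $J$ is the modular conjugation and $\tilde B(v)\in\mathcal M$ has norm at most one. The correlator equals $\ip{A(u)^\dagger\psi}{J\tilde B(v)\psi}$.

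We now use Haagerup's reduction theorem (Theorem 2.1 of Ref.~\cite{HJX}). It embeds $\mathcal M$ in a von Neumann algebra $\mathcal R$ and extends the state to a faithful normal state on $\mathcal R$. It also provides an increasing sequence of finite subalgebras $\mathcal R_n$ with weak-$*$ dense union. There are state-preserving normal conditional expectations from $\mathcal R$ onto $\mathcal M$ and onto each $\mathcal R_n$; we denote the latter by $E_n$.

Work in the GNS representation of $\mathcal R$, with cyclic vector again called $\psi$. By Takesaki's theorem \cite{Takesaki}, the modular conjugation of $\mathcal R$ restricts to those of $\mathcal M$ and $\mathcal R_n$. The vector $E_n(X)\psi$ is the orthogonal projection of $X\psi$ onto the closure of $\mathcal R_n\psi$, so it converges to $X\psi$. Hence
\[
\langle A(u)B(v)^\dagger\rangle=\lim_n\ip{E_n(A(u))^\dagger\psi}{JE_n(\tilde B(v))\psi}
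=\lim_n\Tr\big[r_nE_n(A(u))\,r_nE_n(\tilde B(v))^\dagger\big].
\]
Here $\Tr$ is a faithful normal finite trace on $\mathcal R_n$, and $r_n^2$ is the density of the state with respect to it. The maps $E_n$ are contractive, so each term of the sequence has the form (\ref{schmidt}). Dominated convergence in $u,v$ extends Lemma~\ref{l1}, and with it Theorems~\ref{th1}--\ref{th3}, to all non-signaling observables. The proof of Theorem~\ref{th4} does not use finite dimensionality.

\begin{thebibliography}{99}
\bibitem{Bell} J.~S. Bell, Physics \textbf{1}, 195 (1964).
\bibitem{CHSH} J.~F. Clauser, M.~A. Horne, A. Shimony, and R.~A. Holt, Phys. Rev. Lett. \textbf{23}, 880 (1969).
\bibitem{Ts80} B.~S. Cirel'son, Lett. Math. Phys. \textbf{4}, 93 (1980).
\bibitem{Ts87} B.~S. Tsirel'son, J. Sov. Math. \textbf{36}, 557 (1987).
\bibitem{Landau} L.~J. Landau, Found. Phys. \textbf{18}, 449 (1988).
\bibitem{Masanes} Ll. Masanes, arXiv:quant-ph/0309137.
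\bibitem{CHCS} A. Carmi, Y. Herasymenko, E. Cohen, and K. Snizhko, \emph{Bounds on nonlocal correlations in the presence of signaling and their application to topological zero modes}, arXiv:1809.06749.
\bibitem{DJ} K. Dykema and K. Juschenko, \emph{Matrices of unitary moments}, arXiv:0901.0288.
\bibitem{Pisier} G. Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. \textbf{49}, 237 (2012).
\bibitem{Haagerup} U. Haagerup, Israel J. Math. \textbf{60}, 199 (1987).
\bibitem{HJM} S. Heilman, C. Jones, and G. Malavolta, \emph{Sharper bounds for the complex Grothendieck constant}, arXiv:2609.25462.
\bibitem{Frenkel} P.~E. Frenkel, \emph{Integral formula for quantum relative entropy implies data processing inequality}, Quantum \textbf{7}, 1102 (2023).
\bibitem{SZY} A.~M.-C. So, J. Zhang, and Y. Ye, Math. Program. \textbf{110}, 93 (2007).
\bibitem{BBT} J. Bri\"et, H. Buhrman, and B. Toner, Commun. Math. Phys. \textbf{305}, 827 (2011).
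\bibitem{BOV} J. Bri\"et, F.~M. de Oliveira Filho, and F. Vallentin, \emph{The positive semidefinite Grothendieck problem with rank constraint}, in Proc. ICALP (2010).
\bibitem{Renes} J.~M. Renes, R. Blume-Kohout, A.~J. Scott, and C.~M. Caves, J. Math. Phys. \textbf{45}, 2171 (2004).
\bibitem{Tonge} A. Tonge, \emph{The complex Grothendieck inequality for $2\times2$ matrices}, Bull. Soc. Math. Gr\`ece \textbf{27}, 133 (1986).
\bibitem{HT} C. Hirche and M. Tomamichel, \emph{Quantum R\'enyi and $f$-divergences from integral representations}, arXiv:2306.12343.
\bibitem{AP} L.~D. Abreu and P. Patil, \emph{Non-asymptotic bounds for the average singular value of a complex Gaussian matrix}, arXiv:2609.07802.
\bibitem{BD} J. Baslingker and B. Dan, \emph{On the monotonicity of average singular values of complex Gaussian random matrices}, arXiv:2608.27532.
\bibitem{Mong} R.~S.~K. Mong \emph{et al.}, Phys. Rev. X \textbf{4}, 011036 (2014).
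\bibitem{HJX} U. Haagerup, M. Junge, and Q. Xu, \emph{A reduction method for noncommutative $L_p$-spaces and applications}, arXiv:0806.3635.
\bibitem{Takesaki} M. Takesaki, J. Funct. Anal. \textbf{9}, 306 (1972).
\end{thebibliography}

\end{document}
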